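\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\im}{Im}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Punctured surface bundles of least volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kin, Kojima, and Takasawa asked whether each surface carries a pseudo-Anosov that has both the least dilatation and the mapping torus of least volume. The evidence suggested that punctured spheres do. We prove that a sphere with sufficiently many punctures never does, and that the same holds for braids. The proof identifies the mapping tori of the braids of least dilatation and then applies the Neumann--Zagier formula.

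We also prove an unconditional version, for punctured fibers, of the conditional theorem of Aaber and Dunfield on closed bundles. With finitely many exceptions, we list the punctured surfaces that are fibers of bundles no larger than the regular ideal octahedron, and for each we find the unique smallest bundle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Volumes of bundles}
Let $\Sigma_{g,n}$ be the orientable surface of genus $g$ with $n$ punctures. By a $\Sigma_{g,n}$-bundle we mean an orientable hyperbolic 3-manifold that fibers over the circle with this fiber, considered up to isometry. When such bundles exist there is a smallest one, because volumes are well ordered.

Aaber and Dunfield \cite{AD} studied the case $n=0$. They defined a closed genus-$g$ bundle $M_g$ by filling both cusps of the Whitehead sibling $W$, whose volume is $V_8\approx 3.6639$. They showed that $M_g$ is the unique smallest such bundle for large $g$, assuming the conjecture that every closed hyperbolic 3-manifold with $b_1\geq 2$ has volume at least $V_8$.

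For punctured fibers no conjecture is needed. In Section~\ref{sec-W} we define manifolds $M_{g,1}$ and $M_{g,5}$ by filling one cusp of $W$. For example, when $5$ divides $g$, the manifold $M_{g,1}$ is the filling of the first cusp along the slope $g/(2g+5)$.

\begin{theorem}\label{thm-vol}
For all but finitely many pairs $(g,n)$ with $n\geq 1$, a $\Sigma_{g,n}$-bundle of volume at most $V_8$ exists exactly in the following cases. In each case the bundle of least volume is unique and is the one named.
\begin{enumerate}
\item $g=1$: the Whitehead link complement.
\item $n=1$: the manifold $M_{g,1}$.
\item $n=2$: the manifold $W$.
\item $n=5$ and $g\not\equiv 3 \bmod 5$: the manifold $M_{g,5}$.
\item $n=6$ and $g\not\equiv 3 \bmod 5$: the manifold $W$.
\end{enumerate}
\end{theorem}

The proof follows the plan of \cite{AD}, which combines a theorem of Agol \cite{Agol} with the expansion of Neumann and Zagier \cite{NZ}.

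\subsection*{Dilatations of pseudo-Anosovs}
A pseudo-Anosov $\psi$ has a dilatation $\lambda(\psi)>1$ and a hyperbolic mapping torus $M_\psi$. Our main result concerns the following question of Kin, Kojima, and Takasawa \cite[Question 5.1]{KKT1}.

\begin{question}\label{quest}
Given a surface, with or without punctures, does a single pseudo-Anosov $\psi$ of it minimize both $\lambda(\psi)$ and $\vol(M_\psi)$?
\end{question}

Assuming their conjecture, Aaber and Dunfield showed that the answer is no for closed surfaces of large genus $g\equiv 3 \bmod 5$. For punctured spheres they report good evidence, from \cite{KKT1,Venzke}, that the answer is yes. It turns out to be no.

By a \emph{pseudo-Anosov $n$-braid} we mean a pseudo-Anosov of $\Sigma_{0,n+1}$ that fixes a chosen puncture. The other $n$ punctures are its \emph{strands}.

\begin{theorem}\label{thm-sphere}
For every large $n$, no pseudo-Anosov of $\Sigma_{0,n}$ minimizes both dilatation and volume. More precisely, if $\psi$ has least dilatation, then $\vol(M_\psi)$ exceeds the least volume of a $\Sigma_{0,n}$-bundle by at least
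\[
\Big(\frac{2\sqrt7\,\pi^2}{3}-o(1)\Big)\frac1{n^2}.
\]
Likewise, for every large $n$, no pseudo-Anosov $n$-braid minimizes both quantities among such braids.
\end{theorem}

The answer is also unconditionally no for infinitely many surfaces of positive genus.

\begin{theorem}\label{thm-genus}
Let $g$ be large. No pseudo-Anosov of $\Sigma_{g,1}$ minimizes both dilatation and volume when $g\equiv3\bmod5$. The same holds for $\Sigma_{g,2}$ when $g\equiv 2,3\bmod 5$ and $3\nmid g$.
\end{theorem}

Theorem~\ref{thm-genus} follows by comparing Theorem~\ref{thm-vol} with the examples of Hironaka \cite{Hironaka}, as in \cite{AD}. For spheres we do not know the bundles of least volume, so we start from the dilatation instead. Tsang and Zeng \cite{TZ} proved, with computer assistance, that the braids of Hironaka--Kin \cite{HK} and Venzke \cite{Venzke} have least dilatation when $n$ is large. They also found the singularities of any other minimizer, but left open the problem of listing the minimizers. We need to know all of them, and in Theorem~\ref{thm-identify} we show that they all come from the magic manifold.

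Among the resulting fillings of the magic manifold, the two singularities other than the strands have $x$ and $y$ prongs, where $x+y=n$. Dilatation is smallest when $x/n$ is near $1/2$. Volume is smallest when $x/n$ is near $(4\pm\sqrt2)/8$.

\subsection*{Knots}
The argument for Theorem~\ref{thm-vol} also applies to knots in $S^3$, whether or not they are assumed to be fibered. Let $K_j$ be the closure of the 5-braid $\sigma_1^3\sigma_2\sigma_3\sigma_4\,\Delta^{2j}$, where $\Delta^2$ is the full twist.

\begin{theorem}\label{thm-knots}
For large $g$, a hyperbolic knot of genus $g$ and volume at most $V_8$ exists exactly when $g\equiv 1,5\bmod 10$. It is then unique up to mirror image, so it is the smallest knot of its genus. It is $K_j$ if $g=10j+1$, and $K_{-j}$ if $g=10j-5$.
\end{theorem}

\subsection*{What is not proved}
We do not settle the conjecture of \cite{AD} on closed manifolds, so the results there for closed fibers remain conditional. Nor do we determine the least dilatation of a closed surface, or the least volume of a $\Sigma_{0,n}$-bundle. The last problem is tied to that of finding the smallest manifold with three cusps; see \cite{Zhang}.

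\section{The Whitehead sibling}\label{sec-W}

We use the coordinates of \cite{AD}. The group $H_1(W;\Z)$ has a basis $\{x,y\}$, and the two cusps have bases $(\mu_k,\lambda_k)$ with
\begin{equation}\label{eq-periph}
(\mu_1,\lambda_1)\mapsto(2x+y,\,-x+2y)\quad\text{and}\quad(\mu_2,\lambda_2)\mapsto(x+2y,\,2x-y).
\end{equation}
Write $\phi=(a,b)$ for the class $ax^*+by^*\in H^1(W;\Z)$. For $0\leq b<a$, let $L(a,b)$ be the largest real root of
\[
LT_{a,b}(t)=t^{2a}-t^{a+b}-t^a-t^{a-b}+1 .
\]

\begin{proposition}[{\cite[Sections 2 and 6]{AD}}]\label{prop-W}
The symmetries of $W$ act on $H^1(W;\Z)$ as the dihedral group of the square. Let $\phi=(a,b)$ be primitive with $|a|\neq|b|$.
\begin{enumerate}
\item The class $\phi$ is fibered, and its fiber has Euler characteristic $-2\max(|a|,|b|)$.
\item The fiber has $d_k$ boundary components on cusp $k$. Here $d_1=5$ if $5\mid 2a+b$, and $d_2=5$ if $5\mid a+2b$; otherwise $d_k=1$. At most one $d_k$ equals $5$, and one does exactly when $5\mid a^2+b^2$.
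\item If $0\leq b<a$, the monodromy has dilatation $L(a,b)$. Its punctures on the two cusps have $(2a+b)/d_1$ and $(2a-b)/d_2$ prongs respectively.
\end{enumerate}
Moreover, $W$ is the exterior of the closure of $\sigma_1^3\sigma_2\sigma_3\sigma_4$ together with its axis. The axis is the second cusp, and the meridian of the closed braid is $\lambda_1$.
\end{proposition}

For such a class $\phi$, let $W_k(\phi)$ be the result of filling only cusp $k$, along the boundary of the fiber. The fibration extends to $W_k(\phi)$, with a fiber of the same genus that has $d_{3-k}$ punctures. By \eqref{eq-periph} we have $b_1(W_k(\phi))=1$, so this is its only fibration, up to reversing the circle.

Conversely, \eqref{eq-periph} shows that each slope is killed by exactly one pair $\pm\phi$ of primitive classes. Hence all but finitely many fillings of a single cusp have the form $W_k(\phi)$. After applying a symmetry we may assume that $0\leq b<a$.

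The primitive classes with $0\le b<a$ whose fiber has genus $g$ form the two sets
\[
\mathcal A_g=\{(g,b) : 5\nmid g^2+b^2\}\quad\text{and}\quad
\mathcal E_g=\{(g+2,b) : 5\mid (g+2)^2+b^2\}.
\]
Their fibers in $W$ have $2$ and $6$ punctures respectively. Suppose that $g>4$. By \cite[Section 3]{AD}, the set $\mathcal A_g$ is nonempty, and $\mathcal E_g$ is empty exactly when $g\equiv3\bmod5$. Let $\phi_g$ be the class with least $b$ in $\mathcal E_g$, or in $\mathcal A_g$ when $\mathcal E_g$ is empty. In the latter case $b\in\{2,3,5\}$. Filling both cusps according to $\phi_g$ gives $M_g$.

\begin{definition}\label{def-M}
If $g\not\equiv 3\bmod5$, let $M_{g,1}$ be the manifold $W_k(\phi_g)$ with $d_k=5$, and let $M_{g,5}$ be the one with $d_k=1$. If $g\equiv3\bmod 5$, let $M_{g,1}=W_2(\phi_g)$.
\end{definition}

\section{The magic manifold}\label{sec-magic}

The magic manifold $Y$ is the exterior of the alternating chain link with three components. Call its cusps $T_1,T_2,T_3$, and give each its meridian-longitude basis. The twice-punctured discs bounded by the components give coordinates $(x,y,z)$ on $H^1(Y;\Z)$. The following facts are due to Kin and Takasawa, and to Kin, Kojima, and Takasawa.

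\begin{proposition}[\cite{KT,KKT2}]\label{prop-magic}
The inequalities $x,y>\max(0,z)$ define the open cone over a fibered face. Let $(x,y,z)$ be a primitive class in it.
\begin{enumerate}
\item The fiber has Euler characteristic $-(x+y-z)$.
\item On $T_1,T_2,T_3$ the fiber has $e_1=\gcd(x,y+z)$, $e_2=\gcd(y,z+x)$ and $e_3=\gcd(z,x+y)$ boundary components. Their slopes are
\[
-\frac{y+z}{x},\qquad -\frac{z+x}{y},\qquad -\frac{x+y}{z}.
\]
\item The corresponding punctures have $x/e_1$, $y/e_2$ and $(x+y-2z)/e_3$ prongs, and there are no other singularities.
\item The dilatation is the largest real root of
$t^{x+y-z}-t^x-t^y-t^{x-z}-t^{y-z}+1$.
\end{enumerate}
\end{proposition}

In the same bases, each cusp of $Y$ has shape $(3+i\sqrt7)/2$; see \cite{MP} and \cite[Section 6.8]{Thurston}. That is, the squared length of the slope $p/q$, divided by the area of the cusp torus, is
\begin{equation}\label{eq-Q}
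Q(p,q)=\frac{2}{\sqrt7}\,\big(p^2+3pq+4q^2\big).
\end{equation}
To fix the sign convention, the five shortest slopes $\infty,-1,-2,0,-3$ are the exceptional ones, and filling along $-3/2$ gives $W$.

We use two families of classes. Recall that filling in an invariant set of punctures, each with at least two prongs, leaves a pseudo-Anosov with the same dilatation.

\subsection*{Planar fibers}
Let $x$ and $y$ be coprime positive integers with $x+y=n$. The fiber of $(x,y,0)$ is a sphere with $n$ punctures on $T_3$ and one puncture on each of $T_1$ and $T_2$. The last two have $x$ and $y$ prongs. The dilatation is the largest real root $B(x,y)$ of
\[
t^{n}-2t^x-2t^y+1 .
\]
Let $Y_1(x,y)$ be the filling of $T_1$ along $-y/x$, and let $Y_2(x,y)$ be the filling of $T_2$ along $-x/y$. These are mapping tori of $n$-braids. Doing both fillings gives a manifold $Y(x,y)$ with fiber $\Sigma_{0,n}$.

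\begin{lemma}\label{lem-four}
Let $\psi$ be a pseudo-Anosov of $\Sigma_{0,4}$ that fixes a puncture and has dilatation $2+\sqrt3$. Then $\psi$ is conjugate to the monodromy of $(1,1,0)$, by a homeomorphism that may reverse orientation.
\end{lemma}

\begin{proof}
View $\Sigma_{0,4}$ as $(\R^2/\Z^2)/\pm1$ with its four cone points removed, placing the fixed puncture at the origin. The mapping classes fixing that puncture are the linear ones, so $\psi$ comes from a matrix of trace $4$ in $\mathrm{SL}_2(\Z)$. Such matrices form a single $\mathrm{GL}_2(\Z)$-conjugacy class, because $\Z[\sqrt3]$ has class number one. The monodromy of $(1,1,0)$ also satisfies the hypotheses, since $B(1,1)=2+\sqrt3$.
\end{proof}

\subsection*{Hironaka's examples}
The second family is that of \cite{Hironaka}, with some punctures retained.

\begin{lemma}\label{lem-hironaka}
Let $g$ be large. Then $\Sigma_{g,1}$ carries a pseudo-Anosov of dilatation $L(g+1,1)$ or $L(g+1,3)$. If $3\nmid g$, then $\Sigma_{g,2}$ carries one of dilatation $L(g,1)$.
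\end{lemma}

\begin{proof}
For coprime $0<b<a$, apply Proposition~\ref{prop-magic} to $(a,\,2a-2b,\,-b)$. The polynomial in part (4) is $(t^{a-b}+1)LT_{a,b}(t)$, and
\[
e_1=\gcd(a,3),\qquad e_2=a-b,\qquad e_3=\gcd(b,3).
\]
The numbers of prongs are $a/e_1$, $2$ and $3a/e_3$. So when $a\geq6$, we may fill any of the cusps without changing the dilatation $L(a,b)$. The Euler characteristic is $-(3a-b)$, so the genus is $a+1-(e_1+e_3)/2$.

For the first claim take $a=g+1$, with $b=1$ if $3\mid a$ and $b=3$ otherwise. Then $\{e_1,e_3\}=\{1,3\}$ and the genus is $g$. Fill $T_2$ and whichever of $T_1$ and $T_3$ carries three punctures. For the second claim take $(a,b)=(g,1)$ and fill $T_2$.
\end{proof}

\section{Proof of the qualitative theorem}\label{sec-qual}

Let $W'$ be the Whitehead link complement. We use Agol's theorem in the form given in \cite[Section 4]{AD}.

\begin{theorem}[\cite{Agol}]\label{thm-agol}
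An orientable hyperbolic 3-manifold with at least one cusp, with $b_1\geq2$, and with volume at most $V_8$ is $W$ or $W'$.
\end{theorem}

The next statement comes from the geometric limit argument of \cite{AD}. The case of a closed limit, which is where their conjecture enters, cannot occur here.

\begin{theorem}\label{thm-qual}
There is a constant $C$ with the following property. Let $N$ be a cusped orientable hyperbolic 3-manifold of volume at most $V_8$. If some primitive class in $H^1(N;\Z)$ has Thurston norm greater than $C$, then $N$ is $W'$, $W$, or some $W_k(\phi)$.
\end{theorem}

\begin{proof}
Otherwise there are manifolds $N_j$ outside this list that carry primitive classes with norms tending to infinity. By the theory of J{\o}rgensen and Thurston \cite{Thurston}, we may pass to a subsequence in which all the $N_j$ are Dehn fillings of one hyperbolic manifold $X$, with $\vol(X)=\lim\vol(N_j)\leq V_8$. We may assume that the set of filled cusps is fixed, possibly empty, and that the slopes on these cusps tend to infinity. At least one cusp is not filled.

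If no cusp is filled, then $X$ has primitive classes of unbounded norm, so $b_1(X)\geq2$. Theorem~\ref{thm-agol} then says that $N_j=X$ is $W$ or $W'$, a contradiction.

So $X$ has at least two cusps. It is again $W$ or $W'$, and exactly one cusp is filled. If $X=W$, then $N_j$ is some $W_k(\phi)$ for large $j$, a contradiction. If $X=W'$, then the filling slope is eventually not the longitude, and so $b_1(N_j)=1$. A generator of $H^1(N_j;\Z)$ is dual to a genus-one Seifert surface for the unfilled component that misses the other component. Its norm is at most $1$, which is the last contradiction.
\end{proof}

This is already enough for knots.

\begin{proof}[Proof of Theorem~\ref{thm-knots}]
Consider any sequence of hyperbolic knots with volume at most $V_8$ and genus tending to infinity. We show that infinitely many of them are among the $K_j$ and their mirror images.

By Theorem~\ref{thm-qual} and the symmetry of $W$, their exteriors are eventually fillings of the second cusp of $W$, along slopes tending to infinity. Their meridians are slopes on the first cusp. Since $S^3$ is not hyperbolic, the hyperbolic Dehn surgery theorem confines these meridians to a finite set. Pass to a subsequence in which the meridian is a fixed slope $s$. Filling $W$ along $s$ gives a manifold with more than one $S^3$ filling, which is a solid torus by \cite{GL}.

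Let $\phi=(a,b)$ be a primitive class that kills $s$. If $|a|=|b|=1$, then \eqref{eq-periph} shows that $s$ is divisible by $5$ in $H_1(W;\Z)$. This is impossible, as the homology of a solid torus has no torsion. Thus $\phi$ is fibered, and the fiber of $W_1(\phi)$ is a disc. Proposition~\ref{prop-W} now forces $\max(|a|,|b|)=2$ and $d_1=5$. Hence $\phi$ is $\pm(2,1)$ or $\pm(1,-2)$, and $s$ is $\lambda_1$ or $\mu_1$. These two slopes are exchanged by the symmetry $x\mapsto y$, $y\mapsto -x$, so we may take $s=\lambda_1$. Our knots then arise from the closure of $\sigma_1^3\sigma_2\sigma_3\sigma_4$ by a surgery on its axis that yields $S^3$. Such a surgery adds full twists, as required.

Conversely, $K_j$ is hyperbolic with volume less than $V_8$ when $|j|$ is large. For large $j>0$, the knot $K_j$ is the closure of a positive 5-braid with $20j+6$ crossings, and $K_{-j}$ is the closure of a negative one with $20j-6$ crossings. Their genera are therefore $10j+1$ and $10j-5$.
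\end{proof}

\section{Volumes of Dehn fillings}\label{sec-vol}

\subsection*{Fillings of the sibling}
For $\phi\in\mathcal A_g$, the leading term of the Neumann--Zagier expansion does not distinguish $W_1(\phi)$ from $W_2(\phi)$, so we need the next term. It follows from the potential function computed in \cite{AD}; compare also \cite{HM}.

\begin{lemma}\label{lem-volW}
Let $\phi=(a,b)$ be primitive with $0\leq b<a$. For large $a$, the manifold $W_k(\phi)$ is hyperbolic and
\[
\vol(W_k(\phi))=V_8-\frac{\pi^2d_k^2}{5(a^2+b^2)}+d_k^4\,R\big(a,(-1)^{k+1}b\big)+O(a^{-6}),
\]
where
\[
R(a,b)=\pi^4\,\frac{13(a^4-6a^2b^2+b^4)+36ab(a^2-b^2)}{3000\,(a^2+b^2)^4}.
\]
\end{lemma}

\begin{proof}
Keep the other cusp complete, and let $u$ and $v$ be the logarithmic holonomies of $\mu_k$ and $-\lambda_k$. Put $c=(-3+i)/48$. By \cite[Section 5]{AD}, for either value of $k$ the potential function is $iu^2+\frac c2u^4+O(|u|^6)$. Thus $v=iu+cu^3+O(|u|^5)$, and the volume formula of \cite{NZ} gives
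\begin{equation}\label{eq-volu}
\vol=V_8-\tfrac14|u|^2-\tfrac14\im(cu^3\bar u)-\tfrac18\im(cu^4)+O(|u|^6).
\end{equation}

Filling along $p\mu_k+q\lambda_k$ imposes the condition $pu-qv=2\pi i$. Set $A=p-qi$ and $w=2\pi i/A$. Then $u=w+(qc/A)w^3+O(|A|^{-5})$. Since $2iq=\bar A-A$ and $\bar A/A=-w/\bar w$, we get
\[
|u|^2=|w|^2-\im(cw^4+cw^3\bar w)+O(|A|^{-6}).
\]
Substituting into \eqref{eq-volu} yields
\[
\vol=V_8-\frac{\pi^2}{|A|^2}+2\pi^4\im\Big(\frac{c}{A^4}\Big)+O(|A|^{-6}).
\]

By \eqref{eq-periph}, the boundary of the fiber has $A=(1-2i)(a-bi)/d_1$ on the first cusp, and $A=-i(1-2i)(a+bi)/d_2$ on the second. The lemma follows, since $c/(1-2i)^4=(9+13i)/6000$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-vol}]
The class of a fiber $\Sigma_{g,n}$ is primitive and has norm $2g-2+n$. After discarding finitely many pairs $(g,n)$, Theorem~\ref{thm-qual} shows that a bundle of volume at most $V_8$ is $W'$, $W$, or some $W_k(\phi)$.

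In $W'$, the primitive fibered classes are the coprime pairs $(a,b)$ with $ab\neq0$. Such a class has norm $|a|+|b|$, and its fiber has $|a|+|b|$ boundary components \cite{ThurstonNorm}. So the fibers of $W'$ are the surfaces $\Sigma_{1,n}$ with $n\geq2$.

By Section~\ref{sec-W}, the fibers of $W$ have $2$ or $6$ punctures, and those of the $W_k(\phi)$ have $1$ or $5$. In large genus, the values $1$ and $2$ always occur, while $5$ and $6$ occur exactly when $g\not\equiv3\bmod5$. This proves that the list is correct, and settles cases (1), (3) and (5).

It remains to compare the manifolds $W_k(\phi)$ of a given large genus. First take two of them with the same $a$ and the same value of $d_k$, and with second coordinates $0\leq b<b'<a$. The cusp $k$ may differ. The second terms in Lemma~\ref{lem-volW} differ by at least
\[
\frac{\pi^2(b'^2-b^2)}{20a^4}\geq\frac{\pi^2(b+b')}{20a^4}.
\]
The function $R$ is homogeneous of degree $-4$ and smooth away from the origin, so the third terms differ by $O\big((b+b')a^{-5}\big)$. Hence the manifold with the smaller second coordinate has smaller volume. This settles case (4), where $\phi\in\mathcal E_g$ and $k$ is determined by $d_k=1$.

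In case (2), either $\phi\in\mathcal E_g$ and $d_k=5$, or $\phi\in\mathcal A_g$ and $d_k=1$. Up to $O(g^{-4})$, the loss of volume is at least $5\pi^2/\big(2(g+2)^2\big)$ for the first kind and at most $\pi^2/(5g^2)$ for the second. So the first kind is smaller whenever it exists, which deals with $g\not\equiv3\bmod5$.

If $g\equiv3\bmod5$, only $W_1(\phi_g)$ and $W_2(\phi_g)$ remain, and $b\in\{2,3,5\}$. Lemma~\ref{lem-volW} gives
\[
\vol(W_1(\phi_g))-\vol(W_2(\phi_g))=\frac{3\pi^4b}{125\,g^5}+O(g^{-6}),
\]
which is positive for large $g$.
\end{proof}

\subsection*{Fillings of the magic manifold}
Here the leading term is enough.

\begin{lemma}\label{lem-volY}
Let $x,y$ be coprime positive integers, and put $n=x+y$ and $s=(x-y)/n$. For large $n$, the following manifolds are hyperbolic, and uniformly in $s$ we have
\begin{align*}
\vol(Y_k(x,y))&=\vol(Y)-\frac{\sqrt7\,\pi^2}{n^2}\cdot\frac{1}{1-(-1)^k3s+4s^2}+O(n^{-4}),\\
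\vol(Y(x,y))&=\vol(Y)-\frac{2\sqrt7\,\pi^2}{n^2}\cdot D(s)+O(n^{-4}),
\end{align*}
where
\[
D(s)=\frac{1+4s^2}{1-s^2+16s^4}=\frac43-\frac{(1-8s^2)^2}{3(1-s^2+16s^4)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-Q}, the two filling slopes have
\[
Q(-y,x)=\frac{n^2}{\sqrt7}(1+3s+4s^2)\quad\text{and}\quad Q(-x,y)=\frac{n^2}{\sqrt7}(1-3s+4s^2).
\]
Both quadratics in $s$ are at least $7/16$, so both slopes are long and the fillings are hyperbolic. By \cite[Theorem 1A]{NZ}, the loss of volume is the sum of $\pi^2/Q$ over the filled cusps, with an error of $O(n^{-4})$.
\end{proof}

In particular $D(0)=1$, whereas $D$ attains its maximum $4/3$ at $s=\pm1/\sqrt8$.

\section{Minimizing dilatation}\label{sec-dil}

Define a pair of coprime integers with sum $n$ by
\[
(p_n,q_n)=\begin{cases}
(k+1,\,k)&\text{if } n=2k+1,\\
(2k+1,\,2k-1)&\text{if } n=4k,\\
(2k+3,\,2k-1)&\text{if } n=4k+2,
\end{cases}
\]
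and put $\beta_n=B(p_n,q_n)$. The number $h=\log\beta_n$ solves $\cosh(nh/2)=2\cosh\big((p_n-q_n)h/2\big)$. Hence
\begin{equation}\label{eq-beta}
n\log\beta_n=2\log(2+\sqrt3)+O(n^{-2}),
\end{equation}
and in particular $\beta_n<\beta_{n-1}$ for large $n$. In the next statement every puncture counts as a singularity.

\begin{theorem}[{Tsang--Zeng \cite[Corollary 1.2 and Theorem 1.5]{TZ}}]\label{thm-TZ}
For large $n$, the least dilatation of a pseudo-Anosov $n$-braid is $\beta_n$. Any braid attaining it permutes its strands cyclically. Apart from the strands it has exactly two singularities, which have $p_n$ and $q_n$ prongs.
\end{theorem}

For a pseudo-Anosov $\psi$, let $\psi^\circ$ be its restriction to the complement of its singularities.

\begin{theorem}\label{thm-identify}
Let $n$ be large, and let $\psi$ be a pseudo-Anosov $n$-braid of least dilatation. Then $\psi^\circ$ is conjugate to the monodromy of $(p_n,q_n,0)$ or $(q_n,p_n,0)$ in the magic manifold, by a homeomorphism that may reverse orientation.
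\end{theorem}

The idea is that the fibrations of the minimizers converge projectively to a rational class. An arithmetic argument then shows that the fiber of this limiting class has only four punctures.

\begin{proof}
Suppose that there are counterexamples $\psi_n$ for infinitely many $n$. By Theorem~\ref{thm-TZ}, the map $\psi_n^\circ$ acts on $\Sigma_{0,n+2}$. It permutes the strands cyclically, and it fixes the other two punctures because $p_n\neq q_n$. So its mapping torus has three cusps.

By \eqref{eq-beta}, the quantities $|\chi(\Sigma_{0,n+2})|\log\beta_n$ are bounded. Farb, Leininger, and Margalit \cite{FLM} proved that under such a bound, the mapping tori of the maps $\psi^\circ$ fall into finitely many homeomorphism types. Each type has finitely many fibered faces. After passing to a subsequence, $\psi_n^\circ$ is therefore the monodromy of a class $\phi_n$ in the open cone $\mathcal C$ over one fibered face of one hyperbolic manifold $X$. We may also assume that the cusps of $X$ are labelled $C_1,C_2,C_3$ so that the $p_n$-pronged puncture lies on $C_1$, the $q_n$-pronged one lies on $C_2$, and the strands lie on $C_3$.

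\smallskip\noindent\textbf{The classes lie in a plane.}
Filling $C_3$ along the boundary of the fiber of $\phi_n$ gives an annulus bundle whose monodromy fixes both ends, that is, $T^2\times I$. Only finitely many fillings of $C_3$ are not hyperbolic, so we may assume that this slope is a fixed slope $m$. Let $P\subset H^1(X;\R)$ be the space of classes that kill $m$. Then $P\cong H^1(T^2\times I;\R)$ is a rational plane containing every $\phi_n$.

Any primitive class $\phi\in P\cap\mathcal C$ gives a fibration that extends over the filling. Its fiber in $X$ is thus an annulus with punctures. The number $\ell(\phi)$ of these punctures is the value of $\phi$ on the suitably oriented core of the filling. So $\ell$ is a linear function on $P$.

The suspension of the stable foliation depends only on the fibered face \cite{Fried1}. Its singular leaves meet the torus $C_i$ in a fixed family of closed curves, and the total number of prongs on $C_i$ is the value of $\phi$ on this family. Hence the numbers of prongs on $C_1$ and $C_2$ are given by integral linear functions $p$ and $q$ on $P$. They satisfy
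\[
p(\phi_n)=p_n,\qquad q(\phi_n)=q_n,\qquad \ell(\phi_n)=p_n+q_n .
\]
The ratios $p_n/q_n$ tend to $1$ without being equal to $1$, so two of the vectors $(p_n,q_n)$ are independent. It follows that $p$ and $q$ are coordinates on $P$, and that $\ell=p+q$.

\smallskip\noindent\textbf{The limiting class.}
The classes $\phi_n/n$ converge to the point $\omega\in P$ with $p=q=1/2$, and this point is rational. The logarithm of the dilatation extends to a continuous function $h$ on $\mathcal C$. It is homogeneous of degree $-1$ and tends to infinity at the boundary of $\mathcal C$ \cite{Fried2,McMullen}. By \eqref{eq-beta},
\[
h(\phi_n/n)=n\log\beta_n\longrightarrow2\log(2+\sqrt3).
\]
So $\omega$ lies in $\mathcal C$, and $h(\omega)=2\log(2+\sqrt3)$.

Let $\phi_0$ be the primitive integral class on the ray through $\omega$. Then $p(\phi_0)=q(\phi_0)=r$ for some positive integer $r$, and $\phi_0=2r\omega$. The dilatation $\lambda$ of $\phi_0$ therefore satisfies
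\[
\lambda^r=2+\sqrt3 .
\]
Every Galois conjugate of $\lambda$ over $\Q(\sqrt3)$ satisfies the same equation, and so has modulus $\lambda$. But the dilatation of a pseudo-Anosov on a connected surface is a Perron number, meaning that its other conjugates have strictly smaller modulus. Hence $\lambda\in\Q(\sqrt3)$. It is a unit greater than $1$, and $2+\sqrt3$ is the fundamental unit of this field. We conclude that $r=1$.

\smallskip\noindent\textbf{Identifying the manifold.}
Now $\ell(\phi_0)=2$, so the fiber of $\phi_0$ is $\Sigma_{0,4}$. Its monodromy has dilatation $2+\sqrt3$. It fixes the punctures on $C_1$ and $C_2$ and exchanges the two on $C_3$. Lemma~\ref{lem-four} gives a homeomorphism $X\to Y$ that takes $\phi_0$ to $(1,1,0)$. This homeomorphism takes $C_3$ to $T_3$, and $m$ to the slope $\infty$. It therefore takes $P$ to the plane $z=0$, and $\mathcal C$ to the cone of Proposition~\ref{prop-magic}.

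Thus $\phi_n$ corresponds to a primitive class $(x,y,0)$ with $x,y>0$. Counting prongs gives $\{x,y\}=\{p_n,q_n\}$. So the $\psi_n$ in our subsequence are not counterexamples, a contradiction.
\end{proof}

We can now answer Question~\ref{quest} for spheres.

\begin{proof}[Proof of Theorem~\ref{thm-sphere}]
We first note that every $s_0\in(-1,1)$ is the limit of a sequence $(x_n-y_n)/n$, where $x_n$ and $y_n$ are coprime positive integers with sum $n$. Indeed, let $\varphi$ be Euler's function, and let $\nu(n)$ be the number of primes dividing $n$. By inclusion-exclusion, an interval of length $\varepsilon n$ contains $\varepsilon\varphi(n)+O(2^{\nu(n)})$ integers prime to $n$. For fixed $\varepsilon>0$, this is positive when $n$ is large.

Let $\psi$ be a pseudo-Anosov $n$-braid of least dilatation. By Theorem~\ref{thm-identify}, its mapping torus is $Y_k(x,y)$ for some $k$, with $\{x,y\}=\{p_n,q_n\}$. Here $s=O(1/n)$, so Lemma~\ref{lem-volY} gives
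\[
n^2\big(\vol(Y)-\vol(M_\psi)\big)\longrightarrow\sqrt7\,\pi^2 .
\]
For $s_0=-3/8$, the corresponding limit for $Y_1(x_n,y_n)$ is $\frac{16}{7}\sqrt7\,\pi^2$. These manifolds are hyperbolic, so they are mapping tori of pseudo-Anosov $n$-braids, and they are eventually smaller than $M_\psi$. This proves the statement about braids.

Next let $\psi$ have least dilatation on $\Sigma_{0,n}$. The monodromy of $Y(p_n,q_n)$ shows that $\lambda(\psi)\leq\beta_n$. By the Lefschetz theorem, the extension of $\psi$ to $S^2$ has a fixed point. This point is not a puncture, for otherwise $\psi$ would be an $(n-1)$-braid of dilatation less than $\beta_{n-1}$. Removing the fixed point gives an $n$-braid of dilatation at most $\beta_n$, and hence of least dilatation. By Theorem~\ref{thm-identify}, we have $M_\psi=Y(x,y)$ with $\{x,y\}=\{p_n,q_n\}$. Lemma~\ref{lem-volY} gives
\[
n^2\big(\vol(Y)-\vol(M_\psi)\big)\longrightarrow2\sqrt7\,\pi^2 .
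\]
For $s_0=1/\sqrt8$, the corresponding limit for the $\Sigma_{0,n}$-bundles $Y(x_n,y_n)$ is $\frac83\sqrt7\,\pi^2$. The two limits differ by $\frac23\sqrt7\,\pi^2$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-genus}]
The number $h=\log L(a,b)$ is the positive solution of $\cosh(ah)-\cosh(bh)=1/2$. So $L(a,b)$ is strictly increasing in $b$, and for bounded $b$ we have
\begin{equation}\label{eq-L}
\log L(a,b)=\frac1a\log\frac{3+\sqrt5}{2}+O(a^{-3}).
\end{equation}

Let $g\equiv3\bmod5$ be large. By Theorem~\ref{thm-vol}, the only smallest $\Sigma_{g,1}$-bundle is $M_{g,1}$. Its unique fibration has dilatation $L(g,b)$ with $b\in\{2,3,5\}$. By \eqref{eq-L}, this exceeds both $L(g+1,1)$ and $L(g+1,3)$. So it is not the least dilatation, by Lemma~\ref{lem-hironaka}.

Now let $g\equiv2,3\bmod5$ be large and prime to $3$. The only smallest $\Sigma_{g,2}$-bundle is $W$. Up to symmetry, its fibrations with this fiber are the classes $(g,b)\in\mathcal A_g$. Since $5\mid g^2+1$, all of these have $b\geq2$. Their dilatations therefore exceed $L(g,1)$, which is realized on $\Sigma_{g,2}$ by Lemma~\ref{lem-hironaka}.
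\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} J.~W. Aaber and N.~M. Dunfield, \emph{Closed surface bundles of least volume}, Algebr. Geom. Topol. \textbf{10} (2010), 2315--2342.

\bibitem{Agol} I. Agol, \emph{The minimal volume orientable hyperbolic 2-cusped 3-manifolds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3723--3732.

\bibitem{FLM} B. Farb, C.~J. Leininger, and D. Margalit, \emph{Small dilatation pseudo-Anosov homeomorphisms and 3-manifolds}, Adv. Math. \textbf{228} (2011), 1466--1502.

\bibitem{Fried1} D. Fried, \emph{Fibrations over $S^1$ with pseudo-Anosov monodromy}, in: Travaux de Thurston sur les surfaces, Ast\'erisque \textbf{66--67} (1979), Expos\'e 14.

\bibitem{Fried2} D. Fried, \emph{Flow equivalence, hyperbolic systems and a new zeta function for flows}, Comment. Math. Helv. \textbf{57} (1982), 237--259.

\bibitem{GL} C.~McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

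\bibitem{Hironaka} E. Hironaka, \emph{Small dilatation mapping classes coming from the simplest hyperbolic braid}, Algebr. Geom. Topol. \textbf{10} (2010), 2041--2060.

\bibitem{HK} E. Hironaka and E. Kin, \emph{A family of pseudo-Anosov braids with small dilatation}, Algebr. Geom. Topol. \textbf{6} (2006), 699--738.

\bibitem{HM} C. Hodgson and H. Masai, \emph{On the number of hyperbolic 3-manifolds of a given volume}, in: Geometry and topology down under, Contemp. Math. \textbf{597} (2013), 295--320.

\bibitem{KKT1} E. Kin, S. Kojima, and M. Takasawa, \emph{Entropy versus volume for pseudo-Anosovs}, Experiment. Math. \textbf{18} (2009), 397--407.

\bibitem{KKT2} E. Kin, S. Kojima, and M. Takasawa, \emph{Minimal dilatations of pseudo-Anosovs generated by the magic 3-manifold and their asymptotic behavior}, Algebr. Geom. Topol. \textbf{13} (2013), 3537--3602.

\bibitem{KT} E. Kin and M. Takasawa, \emph{Pseudo-Anosov braids with small entropy and the magic 3-manifold}, Comm. Anal. Geom. \textbf{19} (2011), 705--758.

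\bibitem{MP} B. Martelli and C. Petronio, \emph{Dehn filling of the ``magic'' 3-manifold}, Comm. Anal. Geom. \textbf{14} (2006), 969--1026.

\bibitem{McMullen} C.~T. McMullen, \emph{Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 519--560.

\bibitem{NZ} W.~D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{Thurston} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{ThurstonNorm} W.~P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem{TZ} C.~C. Tsang and X. Zeng, \emph{Minimum dilatations of pseudo-Anosov braids}, arXiv:2412.01648.

\bibitem{Venzke} R.~W. Venzke, \emph{Braid forcing, hyperbolic geometry, and pseudo-Anosov sequences of low entropy}, Ph.D. thesis, California Institute of Technology, 2008.

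\bibitem{Zhang} Y. Zhang, \emph{Guts and the minimal volume orientable hyperbolic 3-manifold with 3 cusps}, arXiv:2304.09950.

\end{thebibliography}

\end{document}
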